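\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\numberwithin{equation}{section}

\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\FFF}{\mathscr{F}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\muu}{{\boldsymbol{\mu}}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[equation]{}
\newtheorem{remark}[equation]{Remark}

\title[$p$-elementary subgroups without Riemann--Roch]
{Bounding $p$-elementary subgroups of Cremona groups without Riemann--Roch}
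\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Prokhorov's bound on the rank of $p$-elementary
groups of birational automorphisms of rationally connected threefolds,
in the sharp form found by Koll\'ar and Zhuang. It is an induction on
the support of a coherent sheaf, and it needs neither the minimal model
program nor intersection theory.
\end{abstract}

\maketitle

\section{Introduction}

For a variety $X$ over a field $\Bbbk$ we write $\Bir(X)$ for its group of
birational automorphisms; $\Cr_n(\Bbbk)=\Bir(\PP^n_\Bbbk)$ is the
\emph{Cremona group}. Fix a prime $p$ and let $\muu_p$ be the cyclic group of
order $p$. A \emph{$p$-elementary} group of \emph{rank} $r=\rk G$ is a group
$G\simeq(\muu_p)^r$. Beauville \cite{Beauville} found the maximal rank of such
a subgroup in $\Cr_2(\CC)$. In dimension three Prokhorov proved the following.

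\begin{theorem}[{\cite[Th.~1.2]{Prokhorov-p}}]
\label{theorem-3}
If $X$ is a rationally connected threefold over a field of characteristic $0$,
then every $p$-elementary subgroup $G\subset\Bir(X)$ satisfies
\[
\rk G\le
\begin{cases}
7&\text{for $p=2$,}\\
5&\text{for $p=3$,}\\
4&\text{for $5\le p\le 13$,}\\
3&\text{for $p\ge 17$.}
\end{cases}
\]
For each $p\ge 17$ equality holds for a subgroup of $\Cr_3(\CC)$.
\end{theorem}

The original proof uses the equivariant minimal model program and the
classification of Fano threefolds. The sharp bounds $6$ for $p=2$ and $4$ for
$p=3$ were obtained in \cite{Prokhorov-2} and in \cite{Kuznetsova},
\cite{Loginov}, respectively. Xu \cite{Xu} deduced the bound $3$ for $p\ge5$
from a fixed point theorem of Haution \cite{Haution}. Developing this approach,
Koll\'ar and Zhuang treated all primes and all dimensions at once.

\begin{theorem}[{\cite[Cor.~11]{KZ}}]
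\label{theorem-n}
If $X$ is a rationally connected variety of dimension $n$ over a field of
characteristic $0$, then every $p$-elementary subgroup $G\subset\Bir(X)$
satisfies
\[
(p-1)\rk G\le pn.
\]
\end{theorem}

The purpose of this note is to give a simpler proof of
Theorem~\ref{theorem-n}, and hence of Theorem~\ref{theorem-3}.

\begin{remark}
\label{remark-sharp}
(i) For $n=3$ Theorem~\ref{theorem-n} says that $\rk G$ is at most $6$ for
$p=2$, at most $4$ for $p=3$, and at most $3$ for $p\ge5$.

(ii) All these values occur in $\Cr_3(\CC)$. Indeed, $(\muu_p)^3$ acts
diagonally on $\PP^3$. The maps $x\mapsto\pm x^{\pm1}$ on the three factors give
an action of $(\muu_2)^6$ on $(\PP^1)^3$. Finally, $(\muu_3)^3\times\muu_3$ acts
on the product of the Fermat cubic surface, which is rational, with $\PP^1$.
Thus Theorem~\ref{theorem-n} implies all of Theorem~\ref{theorem-3}.
\end{remark}

The proof in \cite[\S3]{KZ} is the simplest earlier one that we know. It starts
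from three standard facts: $G$ acts on a smooth projective model of $X$, this
model has $\chi(\OOO_X)=1$, and stabilizers of its points have rank at most $n$.
It then finds a short orbit in three steps. Chern numbers are represented by
invariant zero-cycles, by means of Segre classes and the bundle $\PP(T_X)$; the
Hirzebruch--Riemann--Roch theorem expresses $\chi(\OOO_X)$ through Chern
numbers; and Hirzebruch's computation of the denominator of the Todd class
controls the power of $p$ that is lost.

We keep the three standard facts, whose use for this problem is due to
\cite{Xu} and \cite{KZ}, and replace the three further steps by
Proposition~\ref{proposition-main}. Its proof uses only the additivity of the
Euler characteristic. The point is to take Euler characteristics in the
representation ring of $G$ modulo $p$, which is
$\FF_p[t_1,\dots,t_r]/(t_1^p,\dots,t_r^p)$. A nonzero monomial of degree greater
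than $n(p-1)$ contains more than $n$ variables, and in a suitable basis one of
them lowers the dimension of the support of a given sheaf. Hence all monomials
of degree greater than $n(p-1)+n=pn$ annihilate $\chi(\OOO_X)=1$. But the ring
contains a nonzero monomial of degree $r(p-1)$.

The induction is modelled on the classical one for Hilbert and Snapper
polynomials \cite[Ch.~I, \S1]{Kleiman}. Euler characteristics of equivariant
sheaves modulo $p$ were used in \cite[Th.~1.2.1]{Haution} to find fixed points
of $p$-groups, in particular in dimension less than $p-1$. Counting degrees in
a modular group algebra is familiar from Olson's work on zero-sum sequences
\cite{Olson}. We have not found Proposition~\ref{proposition-main} in the
literature.

\section{Preliminaries}

Rational connectedness is a geometric property, and $\Bir(X)$ embeds into
$\Bir(X_{\bar\Bbbk})$. So from now on $\Bbbk$ is algebraically closed of
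characteristic $0$, and points are closed points. The letter $G$ denotes a
$p$-elementary group of rank $r$, and
$\hat G=\Hom(G,\Bbbk^*)\simeq(\muu_p)^r$ is its group of characters. Every
finite-dimensional representation of $G$ over $\Bbbk$ is a sum of characters.

\begin{de}
\label{model}
\textbf{A projective model.}
Let $G\subset\Bir(X)$. Normalize a projective model of the field $\Bbbk(X)^G$ in
$\Bbbk(X)$ and take a $G$-equivariant projective resolution of singularities
\cite{AW}. This allows us to assume that $X$ is smooth and projective and that
$G$ acts on it faithfully by automorphisms.

The pull-back of a sufficiently ample line bundle on $X/G$ is a very ample
$G$-linearized line bundle $\OOO_X(1)$. Choose a basis $x_0,\dots,x_N$ of
$H^0(X,\OOO_X(1))$ consisting of eigenvectors, and let $w_j\in\hat G$ be the
weight of $x_j$. We get an equivariant embedding $X\subset\PP^N$, where $G$ acts
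diagonally in the coordinates $x_j$.
\end{de}

Rational connectedness is used only through the following well-known fact.

\begin{theorem}[see {\cite[Cor.~4.18]{Debarre}}]
\label{theorem-vanishing}
A smooth projective rationally connected variety $X$ in characteristic $0$ has
$H^i(X,\OOO_X)=0$ for all $i>0$.
\end{theorem}

\begin{lemma}
\label{lemma-stabilizer}
In the notation of {\rm\ref{model}}, the stabilizer $G_P$ of any point $P\in X$
has rank at most $n=\dim X$.
\end{lemma}

\begin{proof}
Let $\nn\subset\OOO_{X,P}$ be the maximal ideal. If $g\in G_P$ is trivial on
$\nn/\nn^2$, then on each $\OOO_{X,P}/\nn^l$ it is unipotent and of finite
order, hence trivial. Since $\bigcap\nn^l=0$, we get $g=1$. Thus $G_P$ acts
faithfully on $\nn/\nn^2$, which is a sum of $n$ characters.
\end{proof}

\begin{de}
\textbf{The representation ring modulo $p$.}
Let $R=\FF_p[\hat G]$ be the group algebra of $\hat G$, and let $\mm\subset R$
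be the ideal generated by all $\lambda-1$ with $\lambda\in\hat G$. Take
\emph{any} basis $\lambda_1,\dots,\lambda_r$ of $\hat G$ and put
$t_j=\lambda_j-1$. Since $(T-1)^p=T^p-1$ in $\FF_p[T]$, we have
\begin{equation}
\label{eq-ring}
R=\FF_p[t_1,\dots,t_r]/(t_1^p,\dots,t_r^p),\qquad \mm=(t_1,\dots,t_r).
\end{equation}

A representation $V$ of $G$ has a class $[V]\in R$, the sum of its characters
counted with multiplicities. By a \emph{$G$-sheaf} we mean a $G$-equivariant
coherent sheaf $\FFF$ on $X$. Its support is closed and invariant, and we put
\[
\chi_G(\FFF)=\sum_i(-1)^i\,[H^i(X,\FFF)]\in R.
\]
By the long exact sequence of cohomology, $\chi_G$ is additive in exact
sequences of $G$-sheaves. Clearly
$\chi_G(V\otimes_\Bbbk\FFF)=[V]\,\chi_G(\FFF)$.
\end{de}

\section{Proof of Theorems \ref{theorem-3} and \ref{theorem-n}}

Let $X\subset\PP^N$ be as in \ref{model}, and let $s$ be the largest rank of the
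stabilizer of a point of $X$. We put $\dim\varnothing=-1$.

\begin{proposition}
\label{proposition-main}
For every $G$-sheaf $\FFF$ on $X$ we have
\[
\mm^k\,\chi_G(\FFF)=0\qquad\text{whenever}\qquad k>s(p-1)+\dim\Supp\FFF.
\]
\end{proposition}

\begin{proof}
We use noetherian induction on $Z=\Supp\FFF$. The case $Z=\varnothing$ is
trivial.

Suppose that $Z=Z_1\cup Z_2$ for some closed invariant subsets
$Z_i\subsetneq Z$. Let $\FFF_1\subset\FFF$ be the $G$-subsheaf of sections
supported in $Z_1$. Then $\FFF/\FFF_1$ is supported in $Z_2$, and the assertion
follows by induction and additivity. So we may assume that $G$ permutes the
irreducible components of $Z$ transitively. Then every closed invariant proper
subset of $Z$ has dimension less than $\dim Z$.

Pick a point $P\in Z$, say with $x_0(P)\ne0$. As the action is diagonal, $G_P$
is the common kernel of the characters $w_j/w_0$ for which $x_j(P)\ne0$. Choose
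a maximal independent set among these characters. After renumbering the
coordinates, it is
\[
\lambda_1=w_1/w_0,\ \dots,\ \lambda_e=w_e/w_0,
\qquad\text{where}\quad r-e=\rk G_P\le s.
\]
Complete it to a basis $\lambda_1,\dots,\lambda_r$ of $\hat G$ and put
$t_j=\lambda_j-1$.

For $0\le j\le e$, multiplication by $x_j$ is a morphism of $G$-sheaves
\[
\varphi_j\colon\ \Bbbk x_j\otimes_\Bbbk\FFF(-1)\longrightarrow\FFF,
\]
and by additivity
\[
\chi_G(\FFF)-w_j\,\chi_G(\FFF(-1))
=\chi_G(\Coker\varphi_j)-\chi_G(\Ker\varphi_j).
\]
The kernel and cokernel are supported in the invariant set $Z\cap\{x_j=0\}$.
This set does not contain $P$, so its dimension is less than $\dim Z$. By
induction the right-hand side is annihilated by every $u\in\mm^{k-1}$, that is,
\[
u\,\chi_G(\FFF)=w_j\,u\,\chi_G(\FFF(-1)),\qquad 0\le j\le e.
\]
Multiply the equality with index $0$ by $\lambda_j$ and subtract the one with
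index $j$. We obtain
\begin{equation}
\label{eq-step}
t_j\,u\,\chi_G(\FFF)=0\qquad\text{for $1\le j\le e$ and $u\in\mm^{k-1}$.}
\end{equation}

The ideal $\mm^k$ is generated by the monomials of degree $k$ in
$t_1,\dots,t_r$. By \eqref{eq-ring}, a nonzero monomial in $t_{e+1},\dots,t_r$
alone has degree at most $(r-e)(p-1)\le s(p-1)<k$. Hence every nonzero monomial
of degree $k$ has the form $t_ju$ with $1\le j\le e$ and $u\in\mm^{k-1}$. By
\eqref{eq-step} it annihilates $\chi_G(\FFF)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-n}]
Rational connectedness is a birational invariant, so we may take $X$ as in
\ref{model}. Then $\chi_G(\OOO_X)=1$ by Theorem~\ref{theorem-vanishing}. The
element $(t_1\cdots t_r)^{p-1}\in\mm^{r(p-1)}$ is nonzero by \eqref{eq-ring},
so it does not annihilate $\chi_G(\OOO_X)$. Now
Proposition~\ref{proposition-main} and Lemma~\ref{lemma-stabilizer} give
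\[
r(p-1)\le s(p-1)+n\le pn.\qedhere
\]
\end{proof}

By Remark~\ref{remark-sharp} this also proves Theorem~\ref{theorem-3}.

\begin{remark}
The proof of Proposition~\ref{proposition-main} does not use the smoothness of
$X$. Moreover, $R$ is a local ring, and the image of $\chi_G(\FFF)$ in
$R/\mm=\FF_p$ is the usual Euler characteristic modulo $p$. So $\chi_G(\FFF)$ is
a unit as soon as $p\nmid\chi(X,\FFF)$. Therefore $(r-s)(p-1)\le n$ for an
action of $G$ on any $n$-dimensional projective variety that carries such a
$G$-sheaf. In other words, there is an orbit of length at most $p^{n/(p-1)}$;
compare \cite[Prop.~8]{KZ} and \cite[Th.~1.2.1]{Haution}.
\end{remark}

\end{document}
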